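\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}
\usepackage{microtype, fullpage}

\title{A sharp shadow inequality for ordered graphs \\ and compression by standard monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_{\ge 0}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\maketitle

\begin{abstract}
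We prove that every family $\G$ of fewer than $kn-(k-1)(k+4)/2$ ordered graphs on $n$ vertices has a shadow of size at least $\abs{\G}-k+1$. This settles a conjecture of Bollob\'as, Brightwell and Morris with the best possible constant, and it determines the minimum shadow for every size up to $\binom{n-1}{2}+2$. We also give an asymptotically sharp inequality for larger families of subexponential size. The proofs rest on two compressions defined by standard monomials.
\end{abstract}

\section{Introduction}

A shadow inequality says that a large family of objects must have many subobjects of the next smaller size. The model result is the Kruskal--Katona theorem \cite{Kruskal,Katona}, which finds the smallest shadow of a given number of $r$-element sets. Results of this kind are discrete isoperimetric inequalities, and they limit how fast a hereditary class can grow.

Here the objects are ordered graphs. An \emph{ordered graph} on $[n]$ is a graph with vertex set $[n]$, taken with its usual order. For a vertex $v$ of such a graph $G$, the ordered graph $G-v$ on $[n-1]$ is obtained by deleting $v$ and renumbering the other vertices in order. The \emph{shadow} of a family $\G$ of ordered graphs on $[n]$ is
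\[
  \bd\G := \{G-v : G\in\G,\ v\in[n]\}.
\]

Bollob\'as, Brightwell and Morris \cite{BBM} introduced this notion. They proved that $\abs{\bd\G}\ge\abs{\G}$ whenever $\abs{\G}<n$ and $n\ge135$, and they expected the condition $n \ge 135$ to be unnecessary. They also conjectured an extension to all linear sizes: for every $k$ there should be a constant $f(k)$ such that $\abs{\G}<kn-f(k)$ implies $\abs{\bd\G}\ge\abs{\G}-k+1$.

Our main result proves the conjecture. Its case $k=1$ removes the condition on $n$.

\begin{theorem}[Shadow inequality for ordered graphs] \label{thm:main}
  Let $n$ and $k$ be positive integers, and let $\G$ be a family of ordered graphs on $[n]$. If
  \[
    \abs{\G} < \Gamma_n(k) := kn-\frac{(k-1)(k+4)}{2},
  \]
  then $\abs{\bd\G}\ge\abs{\G}-k+1$.
\end{theorem}

For larger families we have the following estimate.

\begin{theorem}[Shadows of larger families] \label{thm:large}
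  Let $\G$ be a family of $m\ge1$ ordered graphs on $[n]$, and suppose that $N:=n-2\lfloor\log_2m\rfloor$ is positive. If $x\ge0$ is the real number with $m=\binom{x+N}{N}$, then
  \[
    \abs{\G}-\abs{\bd\G}\le\frac{x}{x+N}\,m.
  \]
\end{theorem}

One sequence of examples shows that both theorems are sharp. Let $\F_n$ be the family of ordered graphs on $[n]$ whose edges are pairwise disjoint and of the form $\{i,i+1\}$. Its size is a Fibonacci number. Order $\F_n$ by the number of edges, break ties lexicographically by the increasing list of left endpoints, and let $\F_n(m)$ consist of the first $m$ members.

\begin{proposition} \label{prop:sharp}
  If $1\le k\le n-2$ and $\Gamma_n(k)\le m\le\abs{\F_n}$, then $\abs{\bd\F_n(m)}\le m-k$. Consequently, for $n\ge3$ and $m\le\binom{n-1}{2}+2$, the family $\F_n(m)$ has the smallest shadow among all families of $m$ ordered graphs on $[n]$.
\end{proposition}

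\begin{proposition} \label{prop:sharp-large}
  Let $n\to\infty$. Suppose that $n^{\omega(1)}\le m\le2^{o(n)}$, or that $m=\sum_{j=0}^D\binom{n-j}{j}$ for a fixed $D\ge1$. Then, with $x$ and $N$ as in Theorem~\ref{thm:large},
  \[
    m-\abs{\bd\F_n(m)}=(1-o(1))\frac{x}{x+N}\,m.
  \]
\end{proposition}

We do not know whether $\F_n(m)$ remains exactly optimal for all $m\le\abs{\F_n}$.

Two earlier shadow theorems are closely related to ours.
\begin{enumerate}
  \item (Macaulay's theorem \cite{Macaulay}) Among sets of monomials of a given size and degree, an initial segment of the colexicographic order has the fewest divisors of degree one less.
  \item (The Danh--Daykin theorem \cite{DD}, see also \cite{AC}) Binary words of a given length can be ordered so that every initial segment has the smallest possible shadow under deletion of a letter. Leck \cite{Leck} showed that the corresponding statement fails for larger alphabets.
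\end{enumerate}
Permutations are a special case of ordered graphs. A permutation is determined by its inversion graph, and deleting an entry deletes a vertex of that graph. Every member of $\F_n$ is an inversion graph, so all the results above, including their sharpness, hold for permutation patterns.

The motivation in \cite{BBM} came from hereditary properties. A \emph{hereditary property} is a sequence of families $\cP_n$ of ordered graphs on $[n]$ with $\bd\cP_{n+1}\subseteq\cP_n$. Balogh, Bollob\'as and Morris \cite{BaBM}, extending a theorem of Kaiser and Klazar \cite{KK} on permutations, showed that $\abs{\cP_n}$ is either eventually a polynomial or at least $\abs{\F_n}$ for all $n$. Theorem~\ref{thm:main} controls every single step of the growth, as soon as one value is small. The case $k=1$, $n_0\ge135$ of the next statement is \cite[Corollary~2]{BBM}.

\begin{corollary} \label{cor:hereditary}
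  If a hereditary property of ordered graphs satisfies $\abs{\cP_{n_0}}<\Gamma_{n_0}(k)$ for some positive integers $n_0$ and $k$, then $\abs{\cP_{n+1}}\le\abs{\cP_n}+k-1$ for every $n\ge n_0$.
\end{corollary}

Two compressions drive the proofs. The first one reduces the problem to \emph{monotone} families, that is, families closed under deletion of edges.

\begin{theorem}[Reduction to monotone families] \label{thm:monotone}
  For every family $\G$ of ordered graphs on $[n]$, there is a monotone family $\G'$ of ordered graphs on $[n]$ with $\abs{\G'}=\abs{\G}$ and $\abs{\bd\G'}\le\abs{\bd\G}$.
\end{theorem}

A monotone family is a simplicial complex on the set of possible edges. The second compression relates the different layers of such a complex. For a simplicial complex $\K$, write $\K_j$ for its family of \emph{$j$-faces}, by which we mean faces with $j$ elements. We identify a $j$-element set of reals with the point $(z_1,\dots,z_j)\in\R^j$ that lists it in increasing order. To a set $F=\{q_1<\dots<q_j\}$ of positive integers we attach the monomial
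\[
  z^F:=\prod_{i=1}^jz_i^{\,q_i-q_{i-1}-1},\qquad\text{where }q_0:=0.
\]
This is a bijection between $j$-sets and monomials in $z_1,\dots,z_j$. With the convention $\max\varnothing=0$, the degree of $z^F$ is $\max F-\abs{F}$.

\begin{theorem}[Compression of complexes] \label{thm:complex}
  For every finite simplicial complex $\K$ whose vertices are real numbers, there is a simplicial complex $\Delta$ on the positive integers such that the following hold for every $j\ge0$.
  \begin{enumerate}
    \item[(i)] The monomials $z^F$ with $F\in\Delta_j$ form a basis of the space of real functions on $\K_j$.
    \item[(ii)] This set of monomials is closed under taking divisors.
  \end{enumerate}
\end{theorem}

\begin{remark}
  For a single layer, (i) and (ii) are familiar properties of standard monomials. The content of Theorem~\ref{thm:complex} is that the layers $\Delta_j$ fit together into a simplicial complex. As a result, a layer on which interpolation needs a high degree forces all lower layers to be large.
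\end{remark}

We deduce Theorems~\ref{thm:main} and~\ref{thm:large} from the two compressions in Section~\ref{sec:shadow}. There we encode graphs by lattice points, much as \cite{BBM} does with the sizes of homogeneous blocks. The compressions are constructed in Section~\ref{sec:compression}. Standard monomials of set systems were studied by Anstee, R\'onyai and Sali \cite{ARS}, and monomial orders that respect increasing maps are a basic tool for equivariant Gr\"obner bases \cite{HS,NR}. The recursive description of lexicographic standard monomials that we use goes back to Cerlienco and Mureddu \cite{CM}; see also \cite{FRR}. Section~\ref{sec:sharp} treats the examples.

\section{Shadow inequalities for ordered graphs} \label{sec:shadow}

We first recall some facts about a finite set $X\subseteq\R^r$; see \cite{CLO}. Given a monomial order, a monomial is \emph{standard} for $X$ if it is not the leading monomial of a nonzero polynomial vanishing on $X$. The standard monomials are closed under taking divisors, and they form a basis of the space of real functions on $X$. Let $h_X(t)$ be the dimension of the space of functions on $X$ given by polynomials of degree at most $t$, with $h_X(t)=0$ for $t<0$, and put
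\[
  \gamma_X(t):=h_X(t)-h_X(t-1).
\]
If the monomial order refines the order by degree, then $\gamma_X(t)$ is the number of standard monomials of degree $t$.

For $A\subseteq\Zp^r$, let $\bd A$ be the set of vectors in $\Zp^r$ obtained from a member of $A$ by subtracting $1$ from one coordinate. The next lemma collects classical facts. Parts (b) and (c) are forms of Macaulay's theorem \cite{Macaulay,BFS}. A short proof is given in Appendix~\ref{sec:macaulay}.

\begin{lemma} \label{lem:macaulay}
  Let $A\subseteq\Zp^r$ be a nonempty set of vectors, each with coordinate sum $e$.
  \begin{enumerate}
    \item[(a)] We have $h_A(e)=\abs{A}$ and $h_A(e-1)\le\abs{\bd A}$.
    \item[(b)] If $e\ge1$ and $\abs{A}\ge\binom{x+e}{e}$ for a real $x\ge0$, then $\abs{\bd A}\ge\binom{x+e-1}{e-1}$.
    \item[(c)] If $\gamma_A(t)\le t$ for some $t\ge0$, then $\gamma_A(t)\ge\gamma_A(t+1)\ge\gamma_A(t+2)\ge\cdots$.
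  \end{enumerate}
\end{lemma}

Let $\G$ be a nonempty monotone family of ordered graphs on $[n]$. The \emph{core} of $G\in\G$ is the ordered graph obtained by deleting all isolated vertices. Suppose that the core $C$ has $c=v(C)$ vertices. Then $G$ is determined by $C$ and its \emph{gap vector} in $\Zp^{c+1}$, which counts the isolated vertices before, between and after the $c$ other vertices. Let $A_C$ be the set of gap vectors of the members of $\G$ with core $C$. Each of them has coordinate sum $n-c$.

Below, $C$ ranges over the cores of members of $\G$. For $0\le i\le n$, set
\[
  g_C(i):=\gamma_{A_C}(i-v(C))\quad\text{and}\quad g(i):=\sum_Cg_C(i).
\]
Deleting an isolated vertex preserves the core and lowers one gap by $1$. Hence Lemma~\ref{lem:macaulay}(a) gives
\begin{equation} \label{eqn:basic}
  \abs{\G}=\sum_C\abs{A_C}=\sum_{i=0}^ng(i)
  \quad\text{and}\quad
  \abs{\bd\G}\ge\sum_C\abs{\bd A_C}\ge\abs{\G}-g(n).
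\end{equation}
This is already enough for Theorem~\ref{thm:large}.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
  By Theorem~\ref{thm:monotone} we may take $\G$ to be monotone. A member with $j$ edges then has $2^j$ spanning subgraphs in $\G$, so $j\le\lfloor\log_2m\rfloor$. Thus $e:=n-v(C)\ge N$ for every core $C$. Write $\abs{A_C}=\binom{y+e}{e}$ with $y\ge0$. Since $\binom{y+N}{N}\le\binom{y+e}{e}\le m$, we have $y\le x$. By Lemma~\ref{lem:macaulay}(b),
  \[
    \abs{\bd A_C}\ge\frac{e}{y+e}\abs{A_C}\ge\frac{N}{x+N}\abs{A_C}.
  \]
  Now sum over $C$ and use \eqref{eqn:basic}.
\end{proof}

For the exact result we have to compare different cores. Label each pair $u<v$ in $[n]$ by the number $nv+u$. This turns the monotone family $\G$ into a simplicial complex $\K$ with real vertices. Let $\Delta$ be the complex given by Theorem~\ref{thm:complex}, so that $\abs{\Delta}=\abs{\G}$. It has the following property:
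\begin{equation} \label{eqn:star}
  \begin{gathered}
    \text{if $F\in\Delta$, $1\le j\le\abs{F}$ and $j\le q\le\max F$,}\\
    \text{then $\Delta$ has a $j$-face with maximum $q$.}
  \end{gathered}
\end{equation}
Indeed, take a $j$-subset of $F$ that contains $\max F$, and pass to a divisor of its monomial of degree $q-j$. Define the \emph{weight} of a face by $w(F):=\abs{F}+\max F$.

\begin{lemma} \label{lem:link}
  With the notation above, the following hold.
  \begin{enumerate}
    \item[(a)] For $j \ge 0$ and $0\le d\le n$, the number of $j$-faces of $\Delta$ of weight at most $d$ is at most
    \[
      M_j(d):=\sum_{C\text{ with $j$ edges}}\ \sum_{i=0}^dg_C(i).
    \]
    \item[(b)] If a core $C$ has $j$ edges and $g_C(n)>0$, then $\Delta$ has a $j$-face with maximum at least $n-v(C)+j$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The labels order the edges of a graph by right endpoint and then by left endpoint, and this order depends only on the core. So on the members of $\G$ with a given core $C$ that has $j$ edges, the coordinates $z_1,\dots,z_j$ are affine functions of the gap vector. Hence $z^F$ restricts to a polynomial function on $A_C$ of degree at most $\max F-j$.

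  If $F\in\Delta_j$ has weight at most $d$, then $\max F-j\le d-2j\le d-v(C)$. The corresponding monomials are linearly independent on $\K_j$, which is the disjoint union of the sets $A_C$ over the cores with $j$ edges. Their number is therefore at most $\sum_Ch_{A_C}(d-v(C))=M_j(d)$, where the sum is over these cores. This proves (a).

  If $g_C(n)>0$, then polynomials of degree less than $n-v(C)$ do not give all functions on $A_C$. The monomials $z^F$ with $F\in\Delta_j$ do span these functions, so one of them has degree at least $n-v(C)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We assume that $\abs{\G}-\abs{\bd\G}\ge k$ and show that $\abs{\G}\ge\Gamma_n(k)$. By Theorem~\ref{thm:monotone} we may take $\G$ to be monotone. Then $g(n)\ge k$ by \eqref{eqn:basic}.

  If $C$ is the core with no vertices, then $A_C$ is a single point and $g_C(n)=0$. So every core with $g_C(n)>0$ has $v(C)\ge2$, and it satisfies $g_C(v(C)-1)=0<g_C(n)$. We may therefore let $d$ be the largest integer below $n$ such that
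  \[
    g_C(d)<g_C(n)\quad\text{for some core }C.
  \]
  Fix such a core $C$ and put $c:=v(C)$. Then $c\ge2$ and $d\ge c-1$.

  By the choice of $d$, we have $g(i)\ge g(n)\ge k$ for $d<i\le n$. Writing
  \[
    M:=\sum_{i=0}^dg(i)=\sum_{j\ge0}M_j(d),
  \]
  we get $\abs{\G}\ge M+k(n-d)$, which rearranges to
  \begin{equation} \label{eqn:goal}
    \abs{\G}-\Gamma_n(k)\ge M-\binom{d-1}{2}-2+\frac{(d-k-1)(d-k-2)}{2}.
  \end{equation}
  The last term is nonnegative, as $d$ and $k$ are integers. To bound $M$ from below, set
  \[
    J:=\left\lceil\frac{\min(c,d)}{2}\right\rceil\ge1\quad\text{and}\quad s:=d-2J+1\ge0.
  \]
  Since $c-1\le d\le n-1$, we have $\lfloor c/2\rfloor\le J\le\lceil c/2\rceil$ and $J+s\le n-J$.

  \begin{claim} \label{claim:upper}
    The complex $\Delta$ has a $J$-face with maximum $n-J$, and $\sum_{j\ge J}M_j(d)\ge\binom{s+1}{2}$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:upper}]
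    Let $j_0$ be the number of edges of $C$. As $C$ has no isolated vertices, $j_0\ge\lceil c/2\rceil$, and so $j_0\ge J$ and $j_0+J\ge c$. Lemma~\ref{lem:link}(b) gives a $j_0$-face with maximum at least $n-c+j_0\ge n-J$. The first assertion now follows from \eqref{eqn:star}.

    Since $g_C(d)<g_C(n)$, Lemma~\ref{lem:macaulay}(c) shows that $g_C(i)\ge i-c+1$ for $c\le i\le d$. If $c\le2J$, this gives
    \[
      M_{j_0}(d)\ge\binom{d-c+2}{2}\ge\binom{s+1}{2}.
    \]
    Otherwise $c=2J+1$, which forces $d=2J$ and $s=1$. By \eqref{eqn:star}, the set $[J]$ is a face. Its weight is $d$, so $M_J(d)\ge1$ by Lemma~\ref{lem:link}(a).
  \end{proof}

  Next we count the contribution of the layers below $J$. Call a face $F\in\Delta$ \emph{light} if $\abs{F}<J$ and $w(F)\le d$. By Claim~\ref{claim:upper} and \eqref{eqn:star}, for each $q$ with $J\le q\le J+s$ we can fix a $J$-face $F_q$ with maximum $q$. In particular $F_J=[J]$. Let
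  \[
    \cL:=\{F:F\subsetneq F_J\}\cup\bigcup_{q=J+1}^{J+s}\{F:q\in F\subsetneq F_q\}.
  \]
  Every member of $\cL$ is light, since its weight is at most $(J-1)+(J+s)=d$. Let $\eta$ be the number of light faces outside $\cL$. Lemma~\ref{lem:link}(a) and Claim~\ref{claim:upper} give
  \[
    M\ge\eta+2^J-1+s\left(2^{J-1}-1\right)+\binom{s+1}{2}.
  \]
  On the other hand, $d-1=2J-2+s$, so
  \[
    \binom{d-1}{2}=(J-1)(2J-3)+s(2J-3)+\binom{s+1}{2}.
  \]
  Substituting into \eqref{eqn:goal}, we obtain
  \begin{equation} \label{eqn:final}
    \abs{\G}-\Gamma_n(k)\ge\eta+\alpha_J+s\beta_J+\frac{(d-k-1)(d-k-2)}{2},
  \end{equation}
  where $\alpha_J:=2^J-3-(J-1)(2J-3)$ and $\beta_J:=2^{J-1}-2J+2$. The first values are
  \[
    \begin{array}{c|rrrrr}
      J & 1 & 2 & 3 & 4 & 5 \\ \hline
      \alpha_J & -1 & 0 & -1 & -2 & 1 \\
      \beta_J & 1 & 0 & 0 & 2 & 8
    \end{array}
  \]
  and both sequences increase from $J=5$ on. So the right-hand side of \eqref{eqn:final} is nonnegative, except possibly when $(J,s)=(1,0)$, $J=3$ or $(J,s)=(4,0)$.

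  If $(J,s)=(1,0)$, then $d=1$ and the last term of \eqref{eqn:final} is $k(k+1)/2\ge1$, which suffices. From now on, $J=3$ or $(J,s)=(4,0)$, and so $d\ge5$. If $k=1$, the last term is at least $3$, which again suffices. We may thus assume that $k\ge2$, and it remains to show that $\eta\ge J-2$.

  \paragraph{Case 1.} Suppose that $d\le n-2$. Then $J+s+1\le n-J$. By Claim~\ref{claim:upper} and \eqref{eqn:star}, for each $j$ with $1\le j\le J-2$ there is a $j$-face with maximum $J+s+1$. These faces have weight at most $2J+s-1=d$, and they lie outside $\cL$. Hence $\eta\ge J-2$.

  \paragraph{Case 2.} Suppose that $d=n-1$, so that $J+s=n-J$. By Lemma~\ref{lem:link}(a), the number of faces of weight at most $n-1$ is at most $M=\abs{\G}-g(n)\le\abs{\Delta}-2$. So there is a face $F\ne F_{n-J}$ with $w(F)\ge n$.

  First let $(J,s)=(4,0)$. Then $n=8$ and $F\ne[4]$, so $\max F\ge5$. By \eqref{eqn:star}, the set $\{5\}$ is a face. If $\max F\ge6$, then $\{6\}$ is a face as well. If $\max F=5$, then $\abs{F}\ge3$, and there is a $2$-face with maximum $5$. These faces are light and lie outside $\cL$, so $\eta\ge2$.

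  Now let $J=3$. If $\max F\ge n-2$, then $\{n-2\}$ is a light face outside $\cL$. Otherwise $\max F\le n-3$ and $\abs{F}\ge3$. If $\abs{F}\ge4$, then $F$ contains three $2$-faces with maximum $\max F$. If $\abs{F}=3$, then $\max F=n-3$, and $F$ and $F_{n-3}$ together contain at least three $2$-faces with maximum $n-3$. In both situations these $2$-faces are light, whereas $\cL$ contains at most two $2$-faces with any given maximum. Hence $\eta\ge1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hereditary}]
  Suppose that $\abs{\cP_n}<\Gamma_n(k)$. If $\cP_{n+1}$ had a subfamily of size $\abs{\cP_n}+k<\Gamma_{n+1}(k)$, then by Theorem~\ref{thm:main} its shadow would have more than $\abs{\cP_n}$ members, which is impossible. So $\abs{\cP_{n+1}}\le\abs{\cP_n}+k-1<\Gamma_{n+1}(k)$, and the corollary follows by induction on $n$.
\end{proof}

\section{Two compressions} \label{sec:compression}

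Both compressions replace a point set by its standard monomials for a lexicographic order. In the first, the coordinates of a graph are its edge indicators. In the second, they are the labels of its edges.

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
  Take a variable $\xi_{uv}$ for each pair $u<v$ of positive integers. Order the variables by $v$ and then by $u$, and use the resulting lexicographic monomial order. For an increasing map $\iota$, the substitution $\xi_{uv}\mapsto\xi_{\iota(u)\iota(v)}$ preserves this order.

  Regard an ordered graph on $[n]$ as a $0/1$ point whose coordinates are the $\xi_{uv}$ with $v\le n$. For an ordered graph $H$, write $\xi_H:=\prod_{uv\in E(H)}\xi_{uv}$, and let
  \[
    \D(\G):=\{H\text{ on }[n]:\xi_H\text{ is standard for }\G\}.
  \]
  Each polynomial $\xi_{uv}^2-\xi_{uv}$ vanishes on $\G$, so all standard monomials are squarefree. Thus $\D(\G)$ is a monotone family of size $\abs{\G}$. Define the family $\D(\bd\G)$ on $[n-1]$ in the same way. It is enough to show that
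  \[
    \bd\D(\G)\subseteq\D(\bd\G).
  \]

  Let $H\in\D(\G)$ and $v\in[n]$, and suppose that $H-v\notin\D(\bd\G)$. Then some polynomial $f$ with leading monomial $\xi_{H-v}$ vanishes on $\bd\G$. Let $f'$ be the image of $f$ under the substitution given by the increasing bijection $[n-1]\to[n]\setminus\{v\}$. For every $G\in\G$ we have $f'(G)=f(G-v)=0$. The leading monomial of $f'$ is the product of the variables of those edges of $H$ that avoid $v$. This is a divisor of $\xi_H$ that is not standard, contrary to $H\in\D(\G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
  To each finite family $X$ of $j$-element sets of reals we assign, by recursion on $j$, a family $X^*$ of $j$-element sets of positive integers. For $j=0$, put $X^*:=X$. For $j\ge1$, a real number $y$ and a $(j-1)$-element set $E$ of positive integers, put
  \[
    X_y:=\{T\setminus\{y\}:T\in X,\ \max T=y\}
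    \quad\text{and}\quad
    Y_X(E):=\{y:E\in(X_y)^*\},
  \]
  and define
  \[
    X^*:=\bigl\{E\cup\{q\}:\abs{E}=j-1,\ \max E<q\le\max E+\abs{Y_X(E)}\bigr\}.
  \]
  By induction on $j$, the inclusion $X\subseteq X'$ implies $X^*\subseteq(X')^*$, and
  \[
    \abs{X^*}=\sum_E\abs{Y_X(E)}=\sum_y\abs{(X_y)^*}=\sum_y\abs{X_y}=\abs{X}.
  \]

  \setcounter{claim}{0}
  \begin{claim} \label{claim:standard}
    For the lexicographic order with $z_1>\dots>z_j$, the standard monomials of $X$ are the $z^F$ with $F\in X^*$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:standard}]
    Since $\abs{X^*}=\abs{X}$, it suffices to show that $z^F$ is not standard when $F\notin X^*$. We use induction on $j$. If $j=0$, then $X$ is empty and the polynomial $1$ vanishes on it.

    Let $j\ge1$, write $F=E\cup\{q\}$ with $q>\max E$, and put $Y:=Y_X(E)$. As $F\notin X^*$, we have $\abs{Y}\le q-\max E-1$. Let $W$ be the set of $y\notin Y$ for which $X_y$ is nonempty. For $y\in W$, the induction hypothesis gives a polynomial $R_y(z_1,\dots,z_{j-1})$ that agrees with $z^E$ on $X_y$ and has only monomials smaller than $z^E$. Choose a polynomial $L_y$ in one variable that equals $1$ at $y$ and vanishes on $W\setminus\{y\}$. Then
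    \[
      \Bigl(z^E-\sum_{y\in W}L_y(z_j)R_y\Bigr)\prod_{y\in Y}(z_j-y)
    \]
    vanishes on $X$. Its leading monomial is $z^Ez_j^{\abs{Y}}$, which divides $z^F$.
  \end{proof}

  For $j\ge1$, let $X^-$ be the family of all $(j-1)$-element subsets of members of $X$.

  \begin{claim} \label{claim:closed}
    If $F=\{q_1<\dots<q_j\}\in X^*$, then $F\setminus\{q_i\}\in(X^-)^*$ for every $i\in[j]$.
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:closed}]
    We use induction on $j$. Put $E:=F\setminus\{q_j\}$ and $Y:=Y_X(E)$, so that $\abs{Y}\ge q_j-q_{j-1}\ge1$. For any $y\in Y$ we have $E\in(X_y)^*\subseteq(X^-)^*$. This settles the case $i=j$, and in particular the case $j=1$.

    Let $i<j$, and put $E':=E\setminus\{q_i\}$ and $Y':=Y_{X^-}(E')$. We must show that $\abs{Y'}\ge q_j-\max E'$. For $y\in Y$, the induction hypothesis and the inclusion $(X_y)^-\subseteq(X^-)_y$ give $E'\in((X^-)_y)^*$. Hence $Y\subseteq Y'$. If $i<j-1$, then $\max E'=q_{j-1}$ and we are done.

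    If $i=j-1$, then $\max E'=q_{j-2}$ and we need more elements of $Y'$. Let $y_0:=\min Y$ and $Z:=Y_{X_{y_0}}(E')$. Since $E\in(X_{y_0})^*$, we have $\abs{Z}\ge q_{j-1}-q_{j-2}$. Since $X_{y_0}\subseteq X^-$, we have $Z\subseteq Y'$. Every element of $Z$ is smaller than $y_0$, so $Z$ is disjoint from $Y$. Therefore
    \[
      \abs{Y'}\ge\abs{Y}+\abs{Z}\ge q_j-q_{j-2}. \qedhere
    \]
  \end{proof}

  Now let $\Delta:=\bigcup_j(\K_j)^*$. As $(\K_j)^-\subseteq\K_{j-1}$, Claim~\ref{claim:closed} shows that $\Delta$ is a simplicial complex. Claim~\ref{claim:standard} gives (i) and (ii).
\end{proof}

\section{Sharpness} \label{sec:sharp}

Both propositions follow from an exact formula for the shadow of an initial segment.

\begin{lemma} \label{lem:segment}
  For $n \ge 2$ and $m\le\abs{\F_n}$, the difference $m-\abs{\bd\F_n(m)}$ equals the number of members of $\F_n(m)$ that contain the edge $\{n-1,n\}$.
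\end{lemma}

\begin{proof}
  Let $G\in\F_n(m)$ and $v\in[n]$, and append an isolated last vertex to $G-v$. The resulting graph belongs to $\F_n$. Either it has fewer edges than $G$, or it arises from $G$ by moving some edges, possibly none, one step to the left. In both cases it belongs to $\F_n(m)$. So deleting the last vertex is a bijection from the members of $\F_n(m)$ in which $n$ is isolated onto $\bd\F_n(m)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
  The order on $\F_n$ begins with the $n$ graphs that have at most one edge. Next, for $i=1,\dots,n-3$, come the $n-2-i$ graphs with two edges whose first edge is $\{i,i+1\}$. Each of these $n-2$ groups has exactly one member containing $\{n-1,n\}$. The first $k$ groups have
  \[
    n+\sum_{i=1}^{k-1}(n-2-i)=\Gamma_n(k)
  \]
  members in total, so the first assertion follows from Lemma~\ref{lem:segment}.

  Now let $\G$ be any family of size $m\le\binom{n-1}{2}+2=\Gamma_n(n-2)$, and put $k:=m-\abs{\bd\G}$. We have $k\le n-2$, since otherwise removing one member of $\G$ would leave a family violating Theorem~\ref{thm:main} with parameter $n-2$. If $k\ge1$, then $m\ge\Gamma_n(k)$ by Theorem~\ref{thm:main}, and so $\abs{\bd\F_n(m)}\le m-k=\abs{\bd\G}$. If $k\le0$, then $\abs{\bd\F_n(m)}\le m\le\abs{\bd\G}$ by Lemma~\ref{lem:segment}.
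\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp-large}]
  By Theorem~\ref{thm:large}, only the lower bound on $m-\abs{\bd\F_n(m)}$ needs proof. The number of members of $\F_n$ with at most $i$ edges is $B_i:=\sum_{j=0}^i\binom{n-j}{j}$. In both cases of the statement, define $D$ by $B_D\le m<B_{D+1}$. Since $2^D\le B_D\le2^{o(n)}$, we have $D=o(n)$. We also have $N=(1-o(1))n$. For $1 \le j\le D$, the ratio $\binom{n-j+1}{j-1}/\binom{n-j}{j}$ is $O(D/n)$, and hence $B_{D-1}=o(m)$.

  A \emph{cone of dimension $i$} is the set of all members of $\F_n$ with a prescribed number $j\ge i$ of edges and with prescribed first $j-i$ edges. If $\ell$ vertices follow the prescribed edges, the cone has $\binom{\ell-i}{i}\le B_i$ members. For a nonempty cone with $i\ge1$, the proportion of members that contain $\{n-1,n\}$ is $i/(\ell-i)\ge i/n$.

  The members with exactly $D$ edges form a cone of dimension $D$. Those with $D+1$ edges split into cones of dimension $D-1$, each of which is an interval of the order. So all but at most $2B_{D-1}=o(m)$ members of $\F_n(m)$ are covered by disjoint cones of dimension at least $D-1$ contained in $\F_n(m)$. When $m=B_D$, only the cone of dimension $D$ is needed.

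  Put $D':=D$ if $m=B_D$ with $D$ fixed. In the other case $D\to\infty$, and we put $D':=D+1$. Either way, Lemma~\ref{lem:segment} gives
  \[
    m-\abs{\bd\F_n(m)}\ge(1-o(1))\frac{D'}{n}\,m.
  \]
  It remains to check that $x\le(1+o(1))D'$. Fix $\eps>0$ and put $y:=(1+\eps)D'=o(n)$. For large $n$,
  \[
    m\le B_{D'}\le\binom{n+D'}{D'}\le2^{D'}\binom{N+D'}{N},
  \]
  whereas
  \[
    \binom{N+y}{N}\Big/\binom{N+D'}{N}=\prod_{i=1}^N\frac{y+i}{D'+i}\ge\exp\Bigl(\eps D'\sum_{i=1}^N\frac{1}{y+i}\Bigr)\ge2^{D'},
  \]
  because the last sum tends to infinity. Hence $x\le y$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:macaulay}} \label{sec:macaulay}

\begin{proof}[Proof of (a)]
  For $p\in\Zp^r$, write $\abs{p}$ for its coordinate sum and put $b_p(a):=\prod_i\binom{a_i}{p_i}$. The polynomials $b_p$ with $\abs{p}\le t$ span all polynomials of degree at most $t$. For $a\in\Zp^r$, we have $b_p(a)=0$ unless $p\le a$ coordinatewise. If $p\in A$, then $b_p$ restricted to $A$ is the indicator function of $p$. Hence $h_A(e)=\abs{A}$.

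  The second assertion is trivial for $e=0$, so let $e\ge1$. With $u_1,\dots,u_r$ the unit vectors, the identity
  \[
    (e-\abs{p})\,b_p=\sum_{i=1}^r(p_i+1)\,b_{p+u_i}
  \]
  holds on $A$. It follows that the functions on $A$ of degree at most $e-1$ are spanned by the $b_p$ with $\abs{p}=e-1$. Such a $b_p$ vanishes on $A$ unless $p\in\bd A$.
\end{proof}

\begin{proof}[Proof of (b)]
  We use induction on $r$. If $r=1$, then $x=0$ and $\abs{\bd A}=1$. Let $r\ge2$. On $A$ the last coordinate is an affine function of the others, so dropping it does not change $h_A$. Fix a monomial order that refines degree, and let $S_t\subseteq\Zp^{r-1}$ be the set of exponent vectors of the standard monomials of degree $t$ for the projected set. Then $\abs{S_t}=\gamma_A(t)$ and $\bd S_t\subseteq S_{t-1}$. By (a),
  \[
    \abs{\bd A}\ge\sum_{t=0}^{e-1}\abs{S_t}=\abs{A}-\abs{S_e}.
  \]
  If $\abs{S_e}\le\binom{x+e-1}{e}$, Pascal's identity finishes the proof. Otherwise $S_e$ is nonempty, and $\abs{S_e}\ge\binom{x'+e}{e}$ for $x':=\max(x-1,0)$. Repeated use of the induction hypothesis gives $\abs{S_t}\ge\binom{x'+t}{t}$ for $0\le t\le e$. Therefore
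  \[
    \abs{\bd A}\ge\sum_{t=0}^{e-1}\binom{x'+t}{t}=\binom{x'+e}{e-1}\ge\binom{x+e-1}{e-1}. \qedhere
  \]
\end{proof}

\begin{proof}[Proof of (c)]
  By induction, it is enough to show that $\gamma_A(t)\le t$ implies $\gamma_A(t+1)\le\gamma_A(t)$. Let $S_t$ be the set of exponent vectors of the standard monomials of degree $t$ for $A$, in an order that refines degree. If $\abs{S_{t+1}}>\abs{S_t}$, choose $B\subseteq S_{t+1}$ with $\abs{B}=\abs{S_t}+1\le t+1$. Then $\abs{B}=\binom{x+t+1}{t+1}$ for some $x\in[0,1)$, and (b) gives
  \[
    \abs{\bd B}\ge\abs{B}-\frac{x}{x+t+1}\abs{B}>\abs{B}-1=\abs{S_t}.
  \]
  This contradicts $\bd B\subseteq S_t$.
\end{proof}

\end{document}
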